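# Kramers, rotational and diffusion times of self-repelling lattice chains of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kramers time $\tau_K$, which is built from fourth and sixth equilibrium moments, is compared with the end-to-end relaxation time $\tau_R$ and the diffusion time $\tau_G$ for lattice chains with local Monte Carlo moves and a weak, soft repulsion. It is proved that at fixed coupling all three times are of order $N^2$ for arbitrarily long chains. The result covers three-dimensional systems of finite density with a screened repulsion, and unscreened free chains in $d\ge5$. As the coupling tends to zero, the ratios of the three times approach explicit constants, however fast $N$ grows.

## I. Introduction

If a shear flow is replaced by its potential part, the response of a polymer becomes an equilibrium problem [1]. This leads to a time $\tau_K$ that depends on static moments only [2] and has been used to estimate melt viscosities [3]. Dürr, Frisch and Dieterich [4] tested the method on athermal lattice chains with $N\le120$. In an intermediate range of $N$, their data for $\tau_K$ and $\tau_R$ agree up to a fitted factor.

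An asymptotic version of this observation requires the dynamic exponent of an interacting lattice chain. Without interactions the dynamics is solvable [5]. With excluded volume, the law $\tau\sim N\langle R^2\rangle$ is supported by renormalized perturbation theory for continuum chains [6], and melts of crossable lattice chains have been simulated at large $N$ [7]. For local lattice moves, test functions give a rigorous lower bound of this order [8]. To my knowledge, no matching upper bound has been proved when the self-interaction has unbounded range along the chain. With a strict hard core, local algorithms are not even ergodic for long chains in $d=2,3$ [9].

This note proves the upper bound for soft chains, which can cross and therefore remain unentangled. Section II defines the model. Section III states the result and derives it.

## II. Lattice model and relaxation times

A chain has beads $\mathbf r_0,\dots,\mathbf r_N\in\mathbb Z^d$, $d\ge3$, and its bonds $\mathbf b_k=\mathbf r_k-\mathbf r_{k-1}$ are unit vectors. In units of $k_BT$ its energy is

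$$H=\sum_{i<j}g_{j-i}V(\mathbf r_j-\mathbf r_i).\tag{1}$$

The potential $V\ge0$ has the symmetries of the lattice and satisfies

$$\sum_{\mathbf r}V(\mathbf r)=1,\qquad V(\mathbf r+\mathbf e)\le\tfrac32V(\mathbf r)\quad\text{for unit vectors }\mathbf e.\tag{2}$$

An example is $V\propto(2/3)^{|\mathbf r|_1}$. The couplings obey

$$0\le g_s\le\beta s^{-p},\qquad \tfrac12g_s\le g_{s+1}\le g_s,\qquad 0\le p\le1,\qquad d+2p>4.\tag{3}$$

Couplings that decay along the chain were studied in Ref. [10]. For an on-site potential, Gaussian statics is known for $d+2p>4$ and small $\beta$ [11]. Let $\mu_N$ be the Gibbs law of the bonds of an isolated chain, and $Z_N$ the random-walk average of $e^{-H}$.

The chains are placed in a periodic cube of any side larger than $2N$, with (1) evaluated in unwrapped coordinates. Two chains $\omega,\omega'$ interact through

$$E(\omega,\omega')=g\sum_{i,j}V(\mathbf r_i-\mathbf r'_j),\qquad 0\le g\le\beta/(N+1),\tag{4}$$

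with $V$ periodized. The ensemble is grand canonical: an ideal gas with intensity $d\omega=a\mu_N/(N+1)$ per site is weighted by $\exp(-\sum_{\rm pairs}E)$. The monomer density $n$ lies between $ae^{-\beta a}$ and $a$ (Sec. III E). Averages refer to a tagged chain, and $a=0$ means a free chain.

Two cases are of main interest.

* **Screened chains in $d=3$**, with $g_s=\beta/s$ and $g=\beta/(N+1)$. Overlapping segments of length $s$ then repel with an energy of order $s^{-1/2}$, which is the scaling of the correlation-hole potential in a melt [12].
* **Unscreened free chains in $d\ge5$**, with $g_s=\beta$.

Each inner bead at rate 1, and each end bead at rate $1/2$, redraws its position from the Gibbs law given all other beads. These are the one-bead moves of the Verdier–Stockmayer type [5]. The Dirichlet form is $\mathcal E=\sum_i\mathcal E_i$, where $\mathcal E_i(f)$ is the rate of bead $i$ times the mean variance of $f$ under its redrawing.

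With $x_i,y_i$ measured from the center of mass, put $X_G^2=\sum_ix_i^2/(N+1)$ and $K=\sum_ix_iy_i$. The reduced Kramers time [2,4] is given by

$$\tau_K^2=\frac12\left[\frac{\langle X_G^2K^2\rangle}{\langle X_G^2\rangle}-\langle K^2\rangle\right].\tag{5}$$

Let $C_R(t)=\langle\mathbf R(t)\cdot\mathbf R(0)\rangle/\langle R^2\rangle$ for the end-to-end vector $\mathbf R$, and define $\tau_R$ by $C_R(\tau_R)=1/e$. Finally $\tau_G=\langle R_G^2\rangle/D$. The long-time diffusion constant satisfies the variational formula [13]

$$D=\inf_f\mathcal E(x_{\rm cm}+f),\tag{6}$$

where $f$ runs over bounded translation-invariant functions.

## III. Results for $\tau_K$, $\tau_R$ and $\tau_G$

**Theorem.** Fix $d$, $p$ and $a_0<\infty$. There is $\beta_0>0$ such that the following holds uniformly for $\beta\le\beta_0$, $a\le a_0$ and all box sizes.

(i) For all $N\ge2$, $c/N\le D\le C/N$. For each $\varepsilon>0$ there are positive $t_\varepsilon,T_\varepsilon,N_\varepsilon$ such that

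$$C_R(t_\varepsilon N^2)\ge1-\varepsilon,\qquad C_R(T_\varepsilon N^2)\le\varepsilon\qquad(N\ge N_\varepsilon).$$

For all sufficiently large $N$,

$$cN^2\le\tau_K,\ \tau_R,\ \tau_G\le CN^2.\tag{7}$$

(ii) If $\beta\to0$ and $N\to\infty$, with no relation between them, then

$$\frac{\tau_K}{N^2}\to\frac1d\sqrt{\frac2{315}},\qquad ND\to\frac1{2d},\qquad\frac{\tau_G}{N^2}\to\frac d3,\tag{8}$$

$$C_R(tN^2)\to\frac8{\pi^2}\sum_{q\ \rm odd}q^{-2}e^{-\pi^2q^2t/2}.\tag{9}$$

By (8) the friction per bead is $\zeta/k_BT=2d$. The limit (9) has the terminal time $\tau_1=2N^2/\pi^2$, so

$$\frac{(\zeta/k_BT)\,\tau_K}{\tau_1}\to\pi^2\sqrt{2/315}\approx0.786 .$$

A direct comparison with the ideal chain cannot prove the theorem, because the interaction energy is of order $\beta N$. Instead I use Thomson's principle, which bounds a relaxation time by the cost of a probability flow. The flow is built scale by scale, and flow lines that run into strong contacts are discarded.

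In Secs. III A–D the chain is isolated. Constants depend only on $d,p,a_0$ and their subscripts.

### A. Equilibrium estimates

*Cutting* the chain at bead $t$ removes the energy $U_t=\sum_{i<t<j}g_{j-i}V(\mathbf r_j-\mathbf r_i)$ and makes the pieces independent. The subscript $\otimes$ refers to the cut chain. A function is *odd* if it changes sign when all bonds are negated. For a function of an interval of bonds, $\|f\|_q$ is its $L^q$ norm when that interval is an isolated chain, and $\|f\|=\|f\|_2$. Let $P_\ell$ be the end-to-end law of $\ell$ bonds. Put $\sigma=\min(\frac12,\frac d2+p-2)$ and $\gamma=\sigma/4$.

**Lemma 1.** There are constants $M,C_0$ such that, for small $\beta$ and $\theta=C_0M\beta$, a chain of any length $\ell$ has the following properties.

(a) $\max P_\ell\le M\ell^{-d/2}$.

(b) $\langle U_t\rangle_\otimes\le\theta$, and the pairs with $j-i>m$ contribute at most $C\theta m^{-\sigma}$. With $r$ cuts, $\mu_\ell\le e^{r\theta}\mu_\otimes$.

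(c) Let $f$ be an odd function of an interval. Let $f'$ depend on bonds separated from that interval by at least $m\ge0$ bonds. Then
$$|\langle ff'\rangle|\le C\theta^{1/4}(1+m)^{-\gamma}\|f\|\,\|f'\|_\infty .$$
If $f'$ is a function of an interval on one side, $\|f'\|$ may replace $\|f'\|_\infty$.

(d) If $f_1,\dots,f_r$ are odd functions of disjoint intervals and $\|f_i\|\le1$, then $|\langle(\sum f_i)^2\rangle-\sum\langle f_i^2\rangle|\le C\theta^{1/4}r$.

(e) If $A=\sum\mathbf h_k\cdot\mathbf b_k$ with $|\mathbf h_k|\le1$, then $\langle A^{2q}\rangle\le C_q\ell^q$.

*Proof.* Assume the statements for shorter chains. All constants below are independent of $M$ once $\theta$ is small.

(b) After the cut, $\mathbf r_j-\mathbf r_i$ is a sum of two independent displacements. One of them spans at least $(j-i)/2$ bonds, so $\langle V(\mathbf r_j-\mathbf r_i)\rangle_\otimes\le CM(j-i)^{-d/2}$. At most $s$ pairs have $j-i=s$. Summation gives the first two claims and fixes $C_0$. Jensen's inequality gives $\langle e^{-U_t}\rangle_\otimes\ge e^{-\theta}$, and hence the last claim.

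(c) In each of the one or two gaps, make $r=1+\lfloor\log(1+m)\rfloor$ cuts at distances $\lfloor jm/r\rfloor$, $1\le j\le r$, from the interval of $f$. Let $v_j$ be the Boltzmann factor of the pairs that straddle only cut $j$. Let $U^*$ be the energy of the pairs that straddle several cuts. As in (b), $\langle U^*\rangle_\otimes\le C\theta r^C(1+m)^{-\sigma}$.

Replace $e^{-U^*}$ by 1 and expand $\prod_j[1+(v_j-1)]$. A term that omits a factor $v_j-1$ in each gap contributes zero. Indeed, negating the bonds between the two omitted cuts, or between the omitted cut and the chain end, changes only the sign of $f$.

The sum of the other terms is bounded in modulus by $2\sum_{\rm gaps}Q$, where $Q=\prod_{j\in\rm gap}(1-v_j)$. Alternate factors are independent, so $\langle Q^2\rangle_\otimes\le\theta^{r/2}$. Since $f$ and $f'$ are independent after cutting, the Schwarz inequality gives (c) with the prefactor

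$$Ce^{2r\theta}\left[\theta^{r/4}+\theta^{1/2}r^C(1+m)^{-\sigma/2}\right]\le C'\theta^{1/4}(1+m)^{-\gamma}.$$

(d) I use Ibragimov's halving argument [14]. Let $\kappa<\infty$ be the best constant in $\|\sum f_i\|^2\le\kappa r$ for lengths up to $\ell$. Split the sum into halves $S',S''$, and treat separately the $\lceil\sqrt r\rceil$ terms of $S'$ nearest to $S''$. By (c),
$$|\langle S'S''\rangle|\le C\theta^{1/4}\kappa\,(r^{1-\gamma/2}+r^{3/4}).$$
Under repeated halving the cross terms add up to at most $C\theta^{1/4}\kappa r$. Thus $\kappa\le e^{2\theta}+C\theta^{1/4}\kappa$. Hence $\kappa\le3$, and (d) follows.

(e) The case $q=1$ follows from (d). For $q\ge2$ cut in the middle. Odd moments vanish, so
$$\langle A^{2q}\rangle\le e^\theta\left(\langle A'^{2q}\rangle+\langle A''^{2q}\rangle+C'_q\ell^q\right),$$
where $C'_q$ involves only lower moments. The first two terms total at most $\frac59C_q\ell^q$, which closes the induction.

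(a) Let $|\mathbf k|$ be the distance of a wave vector from $\{0,(\pi,\dots,\pi)\}$ modulo $2\pi$. Each bond is uniformly distributed by symmetry. Hence (d), (e) and Taylor's formula give $|\hat P_s(\mathbf k)|\le e^{-cs|\mathbf k|^2}$ for $s|\mathbf k|^2\le c_1$. The same bound holds for $s=1$ and all $\mathbf k$.

For general $s$, cut off up to $r=\lceil\theta^{-1/2}\rceil$ pieces of length $\max(1,\lfloor c_1/|\mathbf k|^2\rfloor)$. By (b) this changes $\hat P_s$ by at most $2r\theta$. Therefore

$$|\hat P_s(\mathbf k)|\le e^{-cs|\mathbf k|^2}+e^{-cc_1r/2}+2r\theta\le e^{-cs|\mathbf k|^2}+C\theta^{1/2}.$$

For $\ell\ge3$ cut the chain into three nearly equal pieces. Use the last bound for one piece, and Parseval's identity with the induction hypothesis for the other two. This gives $\max P_\ell\le C_1(1+\theta^{1/2}M)\ell^{-d/2}$. Take $M=\max(2C_1,2^{d/2})$, and then $\beta$ so small that $\theta^{1/2}M\le1$. ∎

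Two consequences will be needed.

*Gaussian limit.* Let $\beta\to0$ and $N\to\infty$. Cut the chain into $r\le N$ nearly equal pieces, with $r\to\infty$ and $r\theta\to0$. Parts (b), (d), (e) and Lyapunov's theorem show that $A/\sqrt N$ is asymptotically normal with variance $\sum|\mathbf h_k|^2/(dN)$. All moments converge. The same holds jointly for several such sums.

*Khasminskii's bound* [15]. Let $\psi\ge0$ and fix $\mathbf r_0$. Order the $q$ bead indices, cut at each of them, and use $\sum_s\max P_s<\infty$. This gives

$$\Big\langle\Big(\sum_j\psi(\mathbf r_j)\Big)^q\Big\rangle\le q!\,\Big(C\sum_{\mathbf r}\psi(\mathbf r)\Big)^q.\tag{10}$$

Next, cut a long interval $I$ of length $\ell$ in the middle, and put $\lambda=\log\ell$. Its *zone* is the subchain within $m=\ell/\lambda^3$ bonds of the cut. Write the removed energy as $U_I^{\rm near}+U_I^{\rm far}$, where the near pairs have both beads in the zone. Let $\mathcal X_I$ be the event $U_I^{\rm far}>\lambda^{-2}$. By Lemma 1(b),

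$${\rm Prob}_\otimes(\mathcal X_I)\le C\ell^{-\sigma/2}.\tag{11}$$

**Lemma 2.** If $\phi\ge0$ depends on one half of $I$, then for all $y\ge0$ and $q\ge1$,

$$\langle\phi\,;\ \mathcal X_I,\ U_I^{\rm far}>y\rangle_\otimes\le C_q\|\phi\|_8\,\ell^{-1/2}\lambda^4(1+y)^{-q}.$$

*Proof.* Number the beads of both halves from the cut, and put $J=\sum_{i,j\ge1}V(\mathbf r''_j-\mathbf r'_i)$. For either half let

$$\Pi(\mathbf z_1,\dots,\mathbf z_q)=\sum_{i_1,\dots,i_q}{\rm Prob}(\mathbf r_{i_1}=\mathbf z_1,\dots,\mathbf r_{i_q}=\mathbf z_q).$$

Young's inequality bounds $\langle J^q\rangle_\otimes$ by the product of the $\ell^2$ norms of the two functions $\Pi$. Ordering the indices and cutting at them bounds each norm by

$$C_q\Big(\sum_{s\le\ell}(1+s)^{-d/4}\Big)^q.\tag{12}$$

For $d=3,4$ use $U_I^{\rm far}\le m^{-p}J$. Then $\|U_I^{\rm far}\|_q\le C_q\ell^{-\sigma/2}$ in the cut chain for every $q$. The Markov and Schwarz inequalities give the claim.

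For $d\ge5$ let $u,v$ be powers of 2, and let $J_{uv}$ be the part of $J$ with $u\le i<2u$ and $v\le j<2v$. Suppose $\phi$ depends on the first half. Let $\Psi$ be the average of $J_{uv}1_{\{J>y\}}$ over the second half. Then

$$\max\Psi\le Cuv^{-3/2},\qquad\langle\Psi\rangle\le\frac{Cuv}{\max(u,v)^{5/2}},\qquad\langle\Psi\rangle\le\frac{C_q(uv)^{-1/4}}{(1+y)^{8q}}.$$

The first two bounds follow from Lemma 1(a),(b). For the third, apply the argument for (12) to $\langle J_{uv}(1+J)^{8q}\rangle_\otimes$. In the first half one gap between ordered indices is at least $c_qu$, which gains a factor $u^{-1/4}$. The second half likewise gains $v^{-1/4}$.

Hölder's inequality gives $\langle\phi\Psi\rangle\le\|\phi\|_8(\max\Psi)^{1/8}\langle\Psi\rangle^{7/8}$. Use the three bounds with the powers $\frac18,\frac34,\frac18$:

$$\langle\phi\Psi\rangle\le C_q\|\phi\|_8(1+y)^{-q}\,\frac{\min(u,v)^{1/2}}{\max(u,v)}.$$

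Finally $1_{\mathcal X_I}\le\lambda^2\sum J_{uv}$, summed over $\max(u,v)>m/2$. Summation produces the factor $C\lambda^2m^{-1/2}\le C\lambda^4\ell^{-1/2}$. ∎

### B. Carrying a bond along the chain

Changing a single bond displaces the whole tail of the chain. The change can be made by local moves if the bond is carried to a chain end and back. This adapts the moving-particle argument for lattice gases [16]. Here the other $N-1$ bonds keep the fixed law $\mu_{N-1}$ along the way.

For a chain $\xi$ of $N-1$ bonds, let $\iota_k^{\mathbf e}\xi$ be the chain with $\mathbf e$ inserted as the $k$th bond. For unit vectors $\mathbf e\ne\mathbf e'$ put

$$T_kf(\xi)=f(\iota_k^{\mathbf e}\xi)-f(\iota_k^{\mathbf e'}\xi),\qquad T_0=T_{N+1}=0 .$$

**Lemma 3.** For $0\le i\le N$ and any function $\Phi(\xi)$,

$$\frac1{2d}\left|\langle\Phi\,(T_{i+1}f-T_if)\rangle_{N-1}\right|\le C\|\Phi\|_4\,\mathcal E_i(f)^{1/2}.$$

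For $\Phi=1$ and $\mathbf e=-\mathbf e'=\mathbf e_x$, one may take $C=\sqrt{2/d}+o(1)$ as $\beta\to0$, uniformly in $i$ and $N$.

*Proof.* Let $t=k-1$ and $\Lambda=\frac32\beta\sum_jV(\mathbf r_j-\mathbf r_t)$, evaluated on $\xi$. By (2) and (3),

$$H(\iota_k^{\mathbf b}\xi)-H(\xi)=\sum_{j\le t\le j'}g_{j'-j+1}V(\mathbf r_{j'}-\mathbf r_j+\mathbf b)-U_t\le\tfrac12U_t+\Lambda.\tag{13}$$

Put $\rho=\mu_{N-1}(\xi)/[2d\,\mu_N(\iota_k^{\mathbf b}\xi)]$. Since $Z_N\le Z_{N-1}$, Eqs. (10) and (13) give

$$\langle\rho^2\rangle_{N-1}\le\langle e^{U_t+2\Lambda}\rangle_{N-1}\le e^\theta\langle e^{2\Lambda}\rangle_\otimes\le1+C\beta .$$

Also $\langle1/\rho\rangle_{N-1}=1$, because $\mathbf b_k$ is uniformly distributed.

Let $\chi=1_{\mathbf e}-1_{\mathbf e'}$ and $\Gamma_k(\iota_k^{\mathbf b}\xi)=\chi(\mathbf b)\rho\,\Phi(\xi)$, with $\Gamma_0=\Gamma_{N+1}=0$. The quantity to be bounded is $|\langle(\Gamma_{i+1}-\Gamma_i)f\rangle_N|$. It vanishes whenever $f$ is unchanged by moves of bead $i$. We may therefore subtract from $f$ its average over that bead.

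The Schwarz inequality and $\|\Gamma_k\|^2\le d^{-1}\max_{\mathbf b}\langle\rho\Phi^2\rangle\le C\|\Phi\|_4^2$ give the first claim. In the special case,
$$\|\Gamma_k-b_k^x\|^2\le\max_{\mathbf b}\langle\rho+\rho^{-1}-2\rangle\to0 .$$
For an inner bead $\|b^x_{i+1}-b_i^x\|^2\to2/d$. For an end bead the squared norm is $1/d$ and the rate is $1/2$, which gives the same constant. ∎

*Diffusion.* Let $F=x_{\rm cm}+f$ and $\mathbf e=-\mathbf e'=\mathbf e_x$. Apply Lemma 3 with $\Phi=1$ to $F-r_0^x$ for $i\ge1$, and to $F-r_1^x$ for $i=0$. In each case the subtraction leaves $\mathcal E_i$ unchanged. The differences telescope to $-T_1b_1^x=-2$. Hence $1/d\le C[(N+1)\mathcal E(F)]^{1/2}$, so that

$$D\ge c/N,\qquad\text{and}\qquad D\ge\frac{1-o(1)}{2d(N+1)}\quad(\beta\to0).\tag{14}$$

### C. Construction of a flow

A *flow* is an antisymmetric function $F(\omega,\omega')$ of two bond sequences. Its *inflow* is $\partial F(\omega)=\sum_{\omega'}F(\omega',\omega)$.

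Fix a large $L\le N$. Halve the chain repeatedly, equally often in every branch, until all intervals have between $L$ and $2L$ bonds. Call these intervals *blocks*. Every larger interval $I$ in this hierarchy has a zone as in Sec. III A. The *core* of a block consists of its bonds that lie in no zone. It is an interval, possibly empty.

For a block $B\subset I$ put

$$Y_{B,I}=\sum_{B\subsetneq I'\subseteq I}U_{I'}^{\rm far}.$$

Let $\mathcal G_{B,I}$ be the event that $Y_{B,I'}\le\sqrt{\log|I'|}$ for every $I'$ in this sum for which $\mathcal X_{I'}$ occurs. On this event $Y_{B,I}\le\sqrt{\log|I^*|}+C/\log L$, where $I^*$ is the largest such $I'$. The first term is absent if there is none. Summing over $I^*$ with (11) gives, for every $q>0$,

$$\langle e^{qY_{B,I}}-1\,;\ \mathcal G_{B,I}\rangle\le\epsilon_q(L)<\infty,\qquad\lim_{L\to\infty}\epsilon_q(L)=0,\tag{15}$$

uniformly in $I$. The index $I$ is omitted when $I$ is the whole chain.

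**Lemma 4.** Suppose that each block carries an odd flow $F_B$ that changes core bonds only, with

$$\sum_{\omega'}|F_B(\omega,\omega')|\le2|B|\mu_B(\omega),\qquad\partial F_B=s_B\mu_B,\qquad\|s_B\|_4\le C|B|^{1/2}.$$

For $L\ge L_0$ there is a flow $F$ on the whole chain with $\partial F=s\mu_N$ and

$$\Big\|s-\sum_Bs_B\Big\|\le C\sqrt N/\log L.\tag{16}$$

Each of its edges changes the core of one block $B$, and

$$\frac{F(\omega,\omega')}{\mu_N(\omega)}=\alpha\,\frac{F_B(\omega_B,\omega'_B)}{\mu_B(\omega_B)}\quad\text{with}\quad0\le\alpha\le e^{Y_B(\omega)}1_{\mathcal G_B}(\omega).\tag{17}$$

*Proof.* We construct odd flows $F_I$ with $\partial F_I=s_I\mu_I$, going up the hierarchy. The induction hypotheses are (17) for $I$ and

$$\|s_I\|^2\le C_2|I|,\qquad\|s_I\|_4^4\le C_4|I|^2 .$$

*Joining.* Let $I$ have halves $I',I''$. Put $\ell=|I|$, $\lambda=\log\ell$, $S=s_{I'}+s_{I''}$ and

$$F^0=(F_{I'}\otimes\mu_{I''}+\mu_{I'}\otimes F_{I''})\,e^{-U_I^{\rm near}}Z_{I'}Z_{I''}/Z_I .$$

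No edge changes a bond of the zone, so $U_I^{\rm near}$ is constant along edges. Thus $F^0$ is a flow, and $\partial F^0=Se^{U_I^{\rm far}}\mu_I$.

*Discarding lines.* A flow on a finite graph is a positive combination of cycles and of paths from sources to sinks, all following its orientation [17]. Discard the paths that begin or end in $\mathcal X_I$. Also discard every path or cycle that uses an edge, belonging to some block $B$, with an endpoint outside $\mathcal G_{B,I}$. Let $F_I$ be the odd part of what remains. All bounds are invariant under negation of the bonds, so (17) holds for $I$, and

$$s_I=\vartheta Se^{U_I^{\rm far}},\qquad0\le\vartheta\le1,\qquad\vartheta=0\ \text{on }\mathcal X_I .$$

By (11), paths of the first kind have total weight at most $e^\theta\langle|S|;\mathcal X_I\rangle_\otimes\le C\ell^{1/2-\sigma/4}$.

For the second kind, let $Y$ and $\mathcal G$ refer to $B$ and to the half that contains it. Put $\phi_B=e^Y1_{\mathcal G}$. By (17) for that half, the weight is at most

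$$C\sum_B|B|\,\langle\phi_B\,;\ \mathcal X_I,\ Y+U_I^{\rm far}>\sqrt\lambda\rangle_\otimes .$$

All moments of $\phi_B$ are bounded by (15). Where $U_I^{\rm far}>\sqrt\lambda/2$, use Lemma 2 with $q=20$. Where $Y>\sqrt\lambda/2$, use $\phi_B\le e^{-\sqrt\lambda/2}\phi_B^2$ and Lemma 2 with $y=0$. The discarded paths therefore weigh at most $C\ell^{1/2}\lambda^{-6}$ in total, and

$$\|(1-\vartheta)S\|_1\le C\ell^{1/2}\lambda^{-6}.$$

*Summing the errors.* The odd function $\Delta_I=s_I-S$ satisfies $|\Delta_I|\le(1-\vartheta)|S|+2\lambda^{-2}|S|$. The inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$ gives

$$\|\Delta_I\|\le C'\ell^{1/2}\lambda^{-2},$$

where $C'$ depends on $C_2$ and $C_4$.

The difference $s_I-\sum_{B\subset I}s_B$ is the sum of these errors over the hierarchy inside $I$. Apply Lemma 1(d) within each generation and add the generations. Since $\sum\lambda^{-2}\le C/\log L$, the norm of the difference is at most $C''\ell^{1/2}/\log L$. This is (16).

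Lemma 1(d) also gives $\|\sum s_B\|\le C_*\ell^{1/2}$. Set $C_2=(C_*+1)^2$. By oddness and independence after the cut,

$$\|s_I\|_4^4\le e^{\theta+4/\lambda^2}\left(\tfrac59C_4+\tfrac32C_2^2\right)\ell^2 .$$

Choosing first $C_4$ and then $L_0$ large closes the induction. ∎

### D. Relaxation of an isolated chain

**Lemma 5.** Let $A=\sum h_kb_k^x$ with $|h_k|\le1$, and let $f$ be any function of the bonds.

(i) For $\beta\le\beta_0$, $\varepsilon>0$ and $N\ge N_\varepsilon$,

$$|\langle Af\rangle|\le C_\varepsilon N^{3/2}\mathcal E(f)^{1/2}+\varepsilon\sqrt N\,\|f\|.\tag{18}$$

(ii) Fix $q$, and let $h_k=\sin[\pi qk/(N+1)]$ and $\Omega_q=\pi^2q^2/2$. As $\beta\to0$ and $N\to\infty$, uniformly in $f$,

$$|\langle Af\rangle|\le\|A\|\left[(1+o(1))\,N\sqrt{\mathcal E(f)/\Omega_q}+o(1)\|f\|\right].\tag{19}$$

*Proof.* Let $A_B$ be the part of $A$ on the core of $B$. The zones of one generation cover a fraction $O(\lambda^{-3})$ of the chain. Lemma 1(d), summed over generations, gives

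$$\Big\|A-\sum_BA_B\Big\|\le C\sqrt{N/\log L}.\tag{20}$$

(i) For $\omega,\omega'$ that agree outside the core, take

$$F_B(\omega,\omega')=\mu_B(\omega)\,\mu_B(\omega'\mid\text{bonds outside the core})\,[A_B(\omega')-A_B(\omega)].$$

Then $s_B=A_B-u_B$, where $u_B$ is the conditional mean of $A_B$ given the bonds outside the core. The hypotheses of Lemma 4 hold.

Write $\|u_B\|_1=\langle A_B\,{\rm sgn}\,u_B\rangle$. Remove $\lceil\sqrt L\rceil$ bonds from each end of the core and apply Lemma 1(c) to the rest of $A_B$. This gives $\|u_B\|_1\le CL^{(1-\gamma)/2}$. Since $\|u_B\|_4\le C\sqrt L$, we get $\|u_B\|\le CL^{1/2-\gamma/6}$. The $u_B$ are odd. By Lemma 1(d), (16) and (20), we can fix $L=L(\varepsilon)$ such that $\|s-A\|\le\varepsilon\sqrt N$.

Replace each edge of $F$ by a sequence of single-bond changes within its core. Then $\langle sf\rangle$ is a sum over pairs $\mathbf e,\mathbf e'$ of expressions

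$$\frac1{2d}\sum_{k=1}^N\langle\varphi_kT_kf\rangle_{N-1}=\frac1{2d}\sum_{i=0}^N\langle\Phi_i(T_{i+1}f-T_if)\rangle_{N-1},\qquad\Phi_i=\Phi_N+\sum_{k>i}\varphi_k,\tag{21}$$

where the constant $\Phi_N$ is arbitrary. For $k$ in the core of $B$, $\varphi_k(\xi)\mu_{N-1}(\xi)/2d$ is a signed sum of at most $C_L$ values $F(\omega,\omega')$. In each of them $\omega$ agrees with $\xi$ outside that core.

Consider a pair of beads whose connecting subchain contains a bond of this core. Either the pair lies in $B$, or it is a far pair of the smallest interval of the hierarchy that contains it. Such pairs therefore have total energy at most $C\beta L^2+Y_B(\omega)$ in $\omega$. By (2) and (3), their counterparts in $\xi$ have at most $C_L$ times this energy. All other pairs have the same energy in both chains. Hence

$$|H(\xi)-H(\omega)|\le C_L(1+Y_B(\omega)).$$

Also $e^{-\theta-\beta}\le Z_N/Z_{N-1}\le1$. Equations (15) and (17) now give

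$$\|\varphi_k\|_4^4\le C_L\langle e^{C_LY_B};\mathcal G_B\rangle\le C'_L .$$

With $\Phi_N=0$ we have $\|\Phi_i\|_4\le C_LN$. Lemma 3 and the Schwarz inequality give (18).

(ii) Let $L\to\infty$ so slowly that $L\le N$ and $\beta L^2\to0$. Then $\mu_B=(1+o(1))(2d)^{-|B|}$ uniformly. Take the flow of the ideal chain: $F_B=h_k(2d)^{-|B|}$ on each edge that turns a core bond $k$ from $-\mathbf e_x$ to $\mathbf e_x$. It has $s_B=(1+o(1))A_B$. Lemma 1(d), (16) and (20) give $\|s-A\|=o(\sqrt N)$.

Now $\langle sf\rangle$ is the single expression (21) with $\mathbf e=-\mathbf e'=\mathbf e_x$ and $\varphi_k=h_k\alpha_k$, where $\alpha_k=0$ outside the cores. For a core bond put $\omega=\iota_k^{-\mathbf e_x}\xi$. The same energy comparison applies, with the factor 3 in place of $C_L$ because only one bond is deleted. It gives

$$(1-o(1))e^{-3Y_B}\le\rho\le(1+o(1))e^{Y_B},\qquad0\le\alpha_k\le(1+o(1))e^{4Y_B}1_{\mathcal G_B}.$$

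By (15), $\|\alpha_k\|_8\le C$ and $\langle(\alpha_k-1)_+\rangle\to0$, uniformly in $k$. Taking $f=A$ gives

$$\frac1d\sum_kh_k^2\langle\alpha_k\rangle=\langle sA\rangle=\frac1d\sum_kh_k^2+o(N).$$

Hence $\sum h_k^2\langle|\alpha_k-1|\rangle=o(N)$, and interpolation gives $\sum\|\varphi_k-h_k\|_4=o(N)$.

Choose $\Phi_N=\Phi_N^0$, where

$$\Phi_i^0=\frac{\cos[\pi q(i+\frac12)/(N+1)]}{2\sin[\pi q/(2N+2)]}.$$

Since $\Phi^0_{k-1}-\Phi^0_k=h_k$, we have $\|\Phi_i-\Phi_i^0\|_4=o(N)$ uniformly in $i$. Apply the sharp form of Lemma 3 to $\Phi_i^0$ and the general form to the remainder. The relation $\frac2d\sum_i(\Phi_i^0)^2=(1+o(1))N^2\|A\|^2/\Omega_q$ then gives (19). ∎

### E. Finite density

Let $W=\sum_{\omega'}E(\omega,\omega')$ be the interaction of the tagged chain with the others. Let $\langle\cdot\rangle_{\rm env}$ be the grand canonical average over the other chains in the absence of the tagged one, and $\langle\cdot\rangle_\times$ its product with $\mu_N$. The true law has density $w=e^{-W}/\langle e^{-W}\rangle_\times$ with respect to this product, and $n=a\langle e^{-W}\rangle_\times$.

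Since $E\ge0$, the correlation functions of the environment are bounded by those of the ideal gas. The potential created by any tagged conformation has lattice sum $g(N+1)\le\beta$. The argument for (10), with the position of the second chain summed over the box, gives $\int E^q\,d\omega'\le a\,q!\,(C\beta)^q$. Thus, for every $\omega$,

$$\langle W\rangle_{\rm env}\le\beta a,\qquad\langle e^{4W}\rangle_{\rm env}\le\exp\int(e^{4E}-1)\,d\omega'\le e^{C\beta a}.\tag{22}$$

In particular $ae^{-\beta a}\le n\le a$, and the law of the tagged bonds is within a factor $e^{\beta a}$ of $\mu_N$.

We also need the Poincaré inequality for a repulsive gas [18], in the form

$${\rm Var}_{\rm env}W\le(1-\beta a)^{-1}\int E(\omega,\omega')^2\,d\omega' .$$

To see it, let chains die at rate 1 and be born with intensity $e^{-W}d\omega$. This process is reversible for the ensemble. Couple two copies that differ by one chain. The discrepancy disappears at rate 1 and creates new ones at a rate of at most $\int E\,d\omega'\le\beta a$. Lipschitz constants therefore contract at rate $1-\beta a$, which bounds the spectral gap from below and gives the inequality.

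Averaging over $\omega$ and using Lemma 1(a),(b), we find

$$\langle{\rm Var}_{\rm env}W\rangle\le Cag^2\sum_{s,i,j\le N}(1+s+|i-j|)^{-3/2}\le CN^{-1/2}.$$

By translation invariance $\langle W\rangle_{\rm env}$ does not depend on $\omega$. Hence $w\to1$ in probability, and (22) gives

$$\langle(w+w^{-1}-2)^2\rangle_\times\to0\qquad(N\to\infty).\tag{23}$$

Put $\bar f=\langle f\rangle_{\rm env}$. For a tagged bead $i$, let $f_i$ be the true conditional mean of $f$ given all other beads. Then $\bar f_i$ does not depend on bead $i$, and

$$(\bar f-\bar f_i)^2\le\langle w^{-1}\rangle_{\rm env}\,\langle w(f-f_i)^2\rangle_{\rm env}.$$

So the isolated-chain Dirichlet form of $\bar f$ is at most $e^{C\beta a}\mathcal E(f)$. In the same way $\|\bar f\|\le e^{C\beta a}\|f\|$. Finally, by (23) and Lemma 1(e),

$$|\langle Af\rangle-\langle A\bar f\rangle_{\mu_N}|\le\|f\|\,\langle A^2(w+w^{-1}-2)\rangle_\times^{1/2}=o(\sqrt N)\,\|f\| .$$

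Consequently (14), (18) and (19) hold at finite density, for translation-invariant functions $f$ of all chains.

### F. Proof of the theorem

*Statics.* In the limit (ii), the Gaussian limit of Sec. III A applies to the tagged chain. It holds along every sequence of bead indices, so the rescaled moments in (5) converge uniformly to those of a Brownian chain. For that chain

$$NX_G^2=\sum_qv_q\xi_q^2,\qquad K=\sum_qv_q\xi_q\xi'_q,\qquad v_q=\frac{N^2}{d\pi^2q^2},$$

with independent standard normal variables $\xi_q,\xi'_q$. Thus

$$\tau_K^2\sim\frac{\sum v_q^3}{\sum v_q}=\frac2{315}\,\frac{N^4}{d^2},\qquad\langle R_G^2\rangle\sim\frac N6 .$$

The limit holds along every sequence with $\beta\to0$ and $N\to\infty$. After decreasing $\beta_0$, it therefore gives (7) for $\tau_K$, and shows that $\langle R_G^2\rangle$ and $\langle R^2\rangle$ are of order $N$.

*Diffusion.* For linear functions of the tagged beads,

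$$\mathcal E\Big(\sum_ic_ir_i^x\Big)\le C\sum_ic_i^2.\tag{24}$$

As $\beta\to0$ one may take $C=(1+o(1))/2d$. Indeed, the mean conditional variance is at most $\frac14\langle(b_i^x-b_{i+1}^x)^2\rangle$ for an inner bead, and at most $1/d$ for an end bead. Taking $f=0$ in (6) and using (14) proves all claims on $D$ and $\tau_G$.

*Relaxation at fixed $\beta$.* Let $\mathcal L$ be the generator. The function $f=e^{t\mathcal L}R^x$ satisfies $\|f\|^2\le CN$ and $\mathcal E(f)\le CN/t$. Equation (18) gives

$$C_R(t)\le C_\varepsilon N/\sqrt t+C\varepsilon .$$

For the other direction, let $h_k=1$ except within $\delta N$ bonds of the ends, where it falls linearly to zero. Then $\|R^x-A\|^2\le C\delta N$, and $\mathcal E(A)\le C/(\delta N)$ by (24). Hence

$$1-C_R(t)\le Ct/(\delta N^2)+C\delta .$$

Take $t=\delta^2N^2$. This completes part (i).

*Relaxation as $\beta\to0$.* Let $A_q$ be the mode in (19), and $\nu$ its normalized spectral measure for $-N^2\mathcal L$. By (24), $\int\Omega\,d\nu\le\Omega_q+o(1)$. Inserting $f=(u-N^2\mathcal L)^{-1}A_q$ into (19) gives

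$$\limsup\int\frac{d\nu}{u+\Omega}\le\frac1{\Omega_q}\qquad\text{for every }u>0.$$

Every limit point of $\nu$ thus has arithmetic mean at most $\Omega_q$ and harmonic mean at least $\Omega_q$. It must be the point mass at $\Omega_q$. Therefore

$$\|e^{tN^2\mathcal L}A_q-e^{-\Omega_qt}A_q\|=o(\sqrt N).$$

Approximate $R^x$ by $\sum(4/\pi q)A_q$, summed over odd $q\le Q$. By Lemma 1(d), the squared norm of the remainder is at most $(C/Q+o(1))N$, and $\langle R^xA_q\rangle/N\to2/(d\pi q)$. Letting $Q\to\infty$ gives (9). ∎

Part (i) uses only a lower bound on the Dirichlet form and the estimate (24). It therefore also holds for Metropolis rates, and when two-bead moves are added as in the algorithm of Ref. [4].

## IV. Conclusion

For weakly repelling, crossable lattice chains with $d+2p>4$, the static Kramers time has the same exponent as the end-to-end relaxation time and the diffusion time. There is no upper limit on the chain length, and at weak coupling the amplitude ratios are explicit. The Rouse relation $\eta\propto n\tau/N$ used in Refs. [3,4] thus gives the same linear dependence on $N$ whichever of the three times is inserted.

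The scope differs from that of the simulations in Ref. [4]. The repulsion is soft, and in three dimensions the screening is part of the model and is not derived from a bare excluded volume. Hard-core melts are not covered. The theorem controls $C_R$ down to any fixed level, but it does not determine the spectral gap. Deriving the screened interaction from an unscreened melt, together with its effect on the friction, remains open.

## References

1. H. A. Kramers, J. Chem. Phys. **14**, 415 (1946).
2. H. L. Frisch, N. Pistoor, A. Sariban, K. Binder and S. Fesjian, J. Chem. Phys. **89**, 5194 (1988).
3. W. Paul and H. L. Frisch, Phys. Rev. E **60**, 697 (1999).
4. O. Dürr, H. L. Frisch and W. Dieterich, arXiv:cond-mat/0106192.
5. P. H. Verdier and W. H. Stockmayer, J. Chem. Phys. **36**, 227 (1962); R. A. Orwoll and W. H. Stockmayer, Adv. Chem. Phys. **15**, 305 (1969).
6. K. J. Wiese, Eur. Phys. J. B **1**, 269 (1998).
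7. J. P. Wittmer et al., arXiv:1102.4962.
8. S. Caracciolo, A. Pelissetto and A. D. Sokal, J. Stat. Phys. **60**, 1 (1990); A. D. Sokal, arXiv:hep-lat/9405016, Sec. 6.4.1.
9. N. Madras and A. D. Sokal, J. Stat. Phys. **47**, 573 (1987).
10. S. Caracciolo, G. Parisi and A. Pelissetto, J. Stat. Phys. **77**, 519 (1994).
11. D. Brydges and T. Spencer, Commun. Math. Phys. **97**, 125 (1985); R. van der Hofstad, F. den Hollander and G. Slade, Probab. Theory Relat. Fields **111**, 253 (1998).
12. J. P. Wittmer et al., arXiv:cond-mat/0404457 and arXiv:0704.1620.
13. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).
14. I. A. Ibragimov, Theory Probab. Appl. **20**, 135 (1975).
15. R. Z. Khasminskii, Theory Probab. Appl. **4**, 309 (1959).
16. H. Spohn and H.-T. Yau, J. Stat. Phys. **79**, 231 (1995).
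17. L. R. Ford and D. R. Fulkerson, *Flows in Networks* (Princeton University Press, 1962).
18. Yu. Kondratiev and E. Lytvynov, Ann. Inst. H. Poincaré Probab. Statist. **41**, 685 (2005); A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, arXiv:math/0505533.
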